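# Exposing submanifolds and degenerate points of Stein compacts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Fornæss and Wold proved that a strongly pseudoconvex point of a Stein compact can be pushed along an arc to a real hypersurface, by a biholomorphic map that is close to the identity elsewhere. We extend this to complex-tangential submanifolds of every dimension, and to points that are not strongly pseudoconvex. We deduce that large classes of boundary sets of strongly pseudoconvex domains can be exposed on a sphere. We also answer negatively, for $n\ge4$, the question of Deng, Guan and Zhang on continuous families of exposing maps.

## 1. Known results and new results

Throughout, $X$ is a reduced paracompact complex space of pure dimension $n\ge2$, with a fixed distance. The set $K\subset X$ is a *Stein compact*, meaning a compact set with a basis of Stein neighbourhoods. The letter $M$ denotes a compact manifold without boundary, possibly a finite set. We write $I=[0,1]$, and "smooth" means $C^\infty$.

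Let $M\subset K\cap X_{\rm reg}$, and let $H\subset X\setminus K$ be closed in $X$. A *cylinder from $M$ to $H$* is a smooth totally real embedding $\gamma:M\times I\to X_{\rm reg}$ with $\gamma_0=\mathrm{id}_M$ that meets $K$ exactly for $t=0$ and $H$ exactly for $t=1$. Here $\gamma_t=\gamma(\cdot,t)$. If $M$ is a point, a cylinder is just an arc. We assume that $H$ is a $C^2$ real hypersurface near $\gamma_1(M)$, and we write $\Omega$ for the open local side of $H$ from which $\gamma$ arrives.

We say that **$M$ can be exposed along $\gamma$** if the following holds. For all neighbourhoods $V$ of $\gamma(M\times I)$ and $V'\Subset V$ of $M$, and all $\varepsilon>0$, there is a biholomorphic map $f$ from a neighbourhood of $K$ onto an open subset of $X$ such that

- **(a)** $f|_M=\gamma_1$ and $f(K\cap V')\subset V$;
- **(b)** $\operatorname{dist}(f(z),z)<\varepsilon$ for $z\in K\setminus V'$;
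- **(c)** $f(K)\cap H=\gamma_1(M)$, and $f$ maps the points of $K\setminus M$ near $M$ into $\Omega$.

### Previous results

Forstnerič and Wold [FW] introduced exposing for bordered Riemann surfaces. Diederich, Fornæss and Wold [DiFW] exposed boundary points of bounded domains in $\mathbb C^n$ whose closure is a Stein compact. Their points are strongly pseudoconvex, or smooth, locally convexifiable and of finite type.

The main theorem of Deng, Fornæss and Wold [DeFW, Theorem 1.1] exposes a point $\zeta\in K$ along an arc. It assumes a $C^2$ strictly plurisubharmonic (psh) function $\rho$ near $\zeta$ with $\rho(\zeta)=0$, $d\rho(\zeta)\ne0$ and $\rho<0$ on $K\setminus\{\zeta\}$. The authors note that finitely many points can be treated together.

Parametric versions, which assume a continuous family of arcs, are in [DeFW] and [L]. I know of no earlier theorem that exposes a prescribed positive-dimensional set, or a weakly pseudoconvex point outside the class treated in [DiFW].

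### New results

A submanifold $M$ of a $C^2$ hypersurface $S$ is *complex-tangential* if $TM\subset TS\cap iTS$. Call it *analytically complex-tangential* if, in addition, $M$ and the map $M\ni x\mapsto T_xS$ are real-analytic. This extra condition is automatic if $M$ is finite, or if $M$ and $S$ are real-analytic.

**Theorem 1 (submanifolds).** *Let $\rho$ be a $C^2$ strictly psh function near $M\subset K\cap X_{\rm reg}$, with $\rho=0$ and $d\rho\neq0$ on $M$, and $\rho<0$ on $K\setminus M$ near $M$. Suppose that $M$ is analytically complex-tangential in $\{\rho=0\}$.*

*Let $\gamma$ be a cylinder from $M$ to $H$, transverse to $H$, with $d\rho(\partial_t\gamma)>0$ at $t=0$. Suppose that $\gamma_1$ is real-analytic and that $\gamma_1(M)$ is analytically complex-tangential in $H$. Then $M$ can be exposed along $\gamma$.*

All dimensions $0\le\dim M\le n-1$ are allowed. For a point, Lemma 9 removes the transversality assumptions, and we recover the first assertion of [DeFW, Theorem 1.1]. Its second assertion, that $f$ can be an automorphism when $K\subset\mathbb C^n$ is polynomially convex, is false in positive dimension (Section 7).

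**Theorem 2 (degenerate points).** *Let $\gamma$ be an arc from $\zeta\in K\cap X_{\rm reg}$ to $q\in H$ as above. Suppose there is a holomorphic function $k$ near $q$ with $k(q)=0$, $dk(q)\ne0$ and $\operatorname{Re}k<0$ on $\Omega$ near $q$. Then $\zeta$ can be exposed along $\gamma$ if and only if some germ of a biholomorphism $g:(X,\zeta)\to(X,q)$ maps the germ of $K\setminus\{\zeta\}$ into $\Omega$.*

No smoothness, finite type or convexifiability of $K$ is assumed. For example, if $H$ is a real hyperplane in $\mathbb C^n$, the condition says exactly that $\zeta$ has a local holomorphic peak function with nonzero differential.

The next theorem needs no real-analyticity.

**Theorem 3 (exposing on a sphere).** *Let $D\Subset\mathbb C^n$ be strongly pseudoconvex with smooth boundary, and let $M\subset\partial D$ be a smooth complex-tangential submanifold. Assume that*

*(i) $\overline D$ is polynomially convex, or (ii) $\dim M\le n-2$.*

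*Let $E\subset M$ be compact and let $\mathbb B\supset\overline D$ be an open ball. Then there is a smooth embedding $f:\overline D\to\overline{\mathbb B}$, holomorphic in $D$, with $f^{-1}(\partial\mathbb B)=E$. It can be taken uniformly as close as desired to the identity outside any given neighbourhood of $M$.*

If both (i) and (ii) are dropped, the theorem fails for every $n\ge2$ (Section 7).

Finally, [DeFW, Question 1], attributed there to Deng, Guan and Zhang, asks whether every smooth strongly pseudoconvex domain has exposing maps depending continuously on the boundary point. The answer is no.

**Theorem 4.** *Let $n\ge4$ and $D=\{(z_1,z')\in\mathbb C^*\times\mathbb C^{n-1}:(\log|z_1|)^2+|z'|^2<1\}$. There is no continuous map $F:\partial D\times\overline D\to\mathbb C^n$ such that every $F_\zeta=F(\zeta,\cdot)$ is injective, is holomorphic in $D$, and satisfies $F_\zeta(\zeta)\notin\operatorname{conv}F_\zeta(D)$.*

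We do not decide the cases $n=2,3$ of that question.

The scheme of gluing a one-variable conformal map to the identity comes from [FW] and [DiFW]. We use an explicit conformal map with a strong estimate at its tip, and we interpolate along a whole complex hypersurface instead of at a point.

## 2. Jets and support functions

Let $S$ be a compact totally real submanifold, possibly with boundary, of a complex manifold $Z$. A *jet along $S$* is a pair $(a,\theta)$, where $a$ is a function on $S$ and $\theta$ is a complex-linear form on $TZ|_S$ with $\theta|_{TS}=da$. Thus $a$, and the restriction of $\theta$ to a complement of $TS\oplus iTS$, are free data. We use two standard facts.

**(J1)** If $S$ and the jet are real-analytic, it is the jet of a holomorphic function near $S$. (Complexify $S$ and use a holomorphic tubular neighbourhood of the complexification.) On such an $S$, smooth jets are approximated by real-analytic ones, by approximating the free data.

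**(J2)** A smooth jet is the jet of a smooth function $u$ such that $\bar\partial u$ vanishes to infinite order on $S$ [HW]. We call such a function *almost holomorphic*.

We also use that $S$ is a Stein compact, and that a Stein manifold embeds in some $\mathbb C^N$ as a holomorphic retract of a neighbourhood.

The next lemma is of a type familiar from the theory of peak sets [HS], [CC].

**Lemma 5.** *Let $\rho$ be $C^2$ and strictly psh, with $d\rho\ne0$, and let $M$ be analytically complex-tangential in $\{\rho=0\}$. Then there is a holomorphic function $h$ near $M$ such that $h|_M=0$, $\operatorname{Re}dh$ is a positive multiple of $d\rho$ along $M$, and for some $c>0$*
$$\operatorname{Re}h\le-c\operatorname{dist}(\cdot,M)^2\quad\text{on }\{\rho\le0\}\text{ near }M.$$
*If instead $\rho$ and $M$ are smooth and $M$ is complex-tangential, the same holds with $h$ almost holomorphic.*

In local estimates such as this one, distances are Riemannian.

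*Proof.* By strict pseudoconvexity, $M$ is totally real. By (J1) or (J2), choose $h_*$ vanishing on $M$ with $\operatorname{Re}dh_*$ a positive multiple of $d\rho$ along $M$. Write the hypersurface as a graph over $\{\operatorname{Re}h_*=0\}$. This gives a new $C^2$ defining function, again called $\rho$, with $d\rho=\operatorname{Re}dh_*$ along $M$. Replacing it by $\rho+C\rho^2$ restores strict plurisubharmonicity.

The function $\rho-\operatorname{Re}h_*$ and its differential vanish on $M$. Its quadratic Taylor term at a point of $M$ is $Q=L+\operatorname{Re}q$, where $L$ is positive Hermitian and $q$ is complex quadratic. Moreover $TM\subset\ker Q$.

Let $N$ be the $L$-orthogonal complement of $T=TM\oplus iTM$. For $v\in TM$ and $\nu\in N$ we have $0=Q(v,\nu)=\operatorname{Re}q(v,\nu)$. Since $N$ is complex, $q(T,N)=0$. Also $Q(iv)=2L(v)$. With $q_N=q\circ\mathrm{pr}_N$, it follows that
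$$(Q-\operatorname{Re}q_N)(v+iv'+\nu)=2L(v')+L(\nu)\qquad(v,v'\in TM,\ \nu\in N).$$

Choose finitely many (almost) holomorphic functions $g_j$, vanishing on $M$, whose differentials span the annihilator of $T$. Then $q_N=\sum a_{jk}\,dg_j\,dg_k$ with continuous coefficients on $M$. Approximate these by (almost) holomorphic functions $\tilde a_{jk}$, and put $h=h_*+\sum\tilde a_{jk}g_jg_k$. The Hessian of $\rho-\operatorname{Re}h$ is positive definite normal to $M$. Hence $\rho-\operatorname{Re}h\ge c\operatorname{dist}(\cdot,M)^2$ near $M$. ∎

## 3. Stretching along a holomorphic collar

For $0<\eta<1$ put $s=e^{-1/\eta}$ and
$$\phi_\eta(w)=w-\eta\log(s-w),\qquad\operatorname{Re}w<s.$$
Then $\phi_\eta(0)=1$. Since $\operatorname{Re}\phi_\eta'>0$ on a half-plane, $\phi_\eta$ is injective.

**Lemma 6.** *There are constants $\kappa_\eta$, tending to $0$ as $\eta\to0$, such that*
$$|\operatorname{Re}w|+(\operatorname{Im}\phi_\eta(w))^2\le\kappa_\eta\operatorname{Re}(1-\phi_\eta(w))$$
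*whenever $\operatorname{Re}w\le0$ and $\operatorname{Re}\phi_\eta(w)\ge3/4$.*

*Proof.* Put $\xi=-w/s$, $u=\eta\log|1+\xi|\ge0$ and $\vartheta=\arg(1+\xi)$. Then $\operatorname{Re}(1-\phi_\eta)=|\operatorname{Re}w|+u$, so $u\le1/4$. Therefore
$$|\operatorname{Re}w|+|w|^2\le s(2\operatorname{Re}\xi+|\xi|^2)=s(e^{2u/\eta}-1)\le\tfrac2\eta e^{-1/(2\eta)}\,u.$$
From $|1+\xi|\cos\vartheta\ge1$ we get $\vartheta^2/2\le-\log\cos\vartheta\le u/\eta$. Hence
$$(\operatorname{Im}\phi_\eta)^2\le2|w|^2+2\eta^2\vartheta^2\le2|w|^2+4\eta u.$$
The two estimates give the claim. ∎

We glue with the following theorem of Forstnerič [F, Theorem 3.2].

**Splitting lemma.** *Let $A,B,A\cap B,A\cup B$ be Stein compacts in a complex space $X_0$, with $\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset$. Let $X'$ be a closed subvariety that contains the singular locus and misses $A\cap B$. For each neighbourhood $\tilde C$ of $A\cap B$ there are neighbourhoods $A',B',C'$ of $A,B,A\cap B$ with the following property. If $g:\tilde C\to X_0$ is holomorphic and sufficiently close to the identity, then $g\circ\alpha=\beta$ on $C'$, where $\alpha,\beta$ are biholomorphic maps on $A',B'$ as close to the identity as desired. They can be chosen tangent to the identity to any given finite order along $X'$.*

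**Proposition 7.** *Let $M\subset K\cap X_{\rm reg}$ lie in a local complex hypersurface $Y\subset X_{\rm reg}$. Let $\Psi$ map a neighbourhood of $M\times I$ in $Y\times\mathbb C$ biholomorphically into $X_{\rm reg}$, with $\Psi(y,0)=y$. Use $(y,w)=\Psi^{-1}$ as coordinates, and put $\Gamma=\Psi(M\times I)$.*

*Let $H^+\subset X\setminus K$ be closed in $X$, and suppose $\Gamma\cap K=M$ and $\Gamma\cap H^+=\Psi(M\times\{1\})$. Suppose that for some Lipschitz function $\ell\ge0$ on $Y$ and some constant $C$,*
$$\operatorname{Re}w<-|w|^2\quad\text{and}\quad\ell(y)^2\le C|\operatorname{Re}w|\qquad\text{on }K\setminus M\text{ near }M,\tag{1}$$
$$\operatorname{Re}(1-w)\le C\big(\ell(y)^2+(\operatorname{Im}w)^2\big)\qquad\text{on }H^+\text{ near }\Gamma\cap H^+.\tag{2}$$
*Then for all neighbourhoods $V$ of $\Gamma$ and $V'\Subset V$ of $M$, and all $\varepsilon>0$, there is a biholomorphic map $f$ near $K$ that satisfies (a) and (b), with $\gamma_1=\Psi(\cdot,1)|_M$, and $f(K\setminus M)\cap H^+=\emptyset$.*

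*Proof.* **The pair $(A,B)$.** Choose a small relatively compact neighbourhood $U$ of $M$ such that (1) holds on $(K\cap\overline U)\setminus M$. Choose $\tau\in(0,1/32)$ and a Stein neighbourhood $X_0$ of $K$ with $\operatorname{Re}w<-3\tau$ on $X_0\cap\partial U$.

Define $p=\max(\operatorname{Re}w,-3\tau)$ on $X_0\cap U$, and $p=-3\tau$ on the rest of $X_0$. This function is continuous and psh. Put
$$A=K\cap\{p\ge-2\tau\},\quad B=K\cap\{p\le-\tau\},\quad X'=(X_0)_{\rm sing}\cup\{z\in X_0\cap U:w=0\}.$$
Then $X'$ is a closed subvariety of $X_0$ missing $A\cap B$.

Let $X_1\subset X_0$ be a Stein neighbourhood of $K$ and let $c>-3\tau$. Adding $1/(c-p)$, respectively $1/(\operatorname{Re}w-c)$, to a strictly psh exhaustion of $X_1$ gives continuous strictly psh exhaustions of $X_1\cap\{p<c\}$ and $X_1\cap\{p>c\}$. These sets are therefore Stein, by Narasimhan's solution of the Levi problem [N]. So $A$, $B$ and $A\cap B$ are Stein compacts, and the splitting lemma applies.

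**Gluing.** As $\eta\to0$, the maps $g_\eta(y,w)=(y,\phi_\eta(w))$ tend to the identity on a fixed neighbourhood of $A\cap B$. Hence $g_\eta\circ\alpha_\eta=\beta_\eta$ near $A\cap B$. Here $\alpha_\eta,\beta_\eta\to\mathrm{id}$ on fixed neighbourhoods of $A,B$, and $\alpha_\eta$ is tangent to the identity along $\{w=0\}$.

Write $(y',w')=\alpha_\eta(y,w)$. The Cauchy estimates give, uniformly on $A$,
$$\operatorname{dist}(y',y)+|w'-w|\le o(1)\,|w|^2.$$
By (1), for small $\eta$ we get
$$|w'|\le\tfrac12,\qquad\operatorname{Re}w'\le\tfrac12\operatorname{Re}w<0,\qquad\ell(y')^2\le C'|\operatorname{Re}w'|\qquad\text{on }A\setminus M,\tag{3}$$
with $C'$ independent of $\eta$. The points of $M$ are fixed by $\alpha_\eta$.

Define $f_\eta=g_\eta\circ\alpha_\eta$ near $A$ and $f_\eta=\beta_\eta$ near $B$. On $A$ we have $s\le|s-w'|\le1$. So $\phi_\eta(w')-w'$ has real part in $[0,1]$ and imaginary part of modulus at most $\pi\eta/2$. It tends to $0$ if $w'$ stays away from $0$. This gives:

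**(L)** *Let $\eta_\nu\to0$ and $z_\nu\to z$ in $K$. If $z\notin M$, then $f_{\eta_\nu}(z_\nu)\to z$. If $z\in M$, then $f_{\eta_\nu}(z_\nu)$ approaches the arc $\Psi(\{z\}\times I)$.*

The same observation shows that, for small $\eta$, the point $(y',\phi_\eta(w'))$ lies in the domain of $\Psi$ for all points of $A$. Thus $f_\eta$ is well defined and locally biholomorphic near $K$.

**Properties.** Clearly $f_\eta|_M=\Psi(\cdot,1)|_M$. The rest of (a), and (b), follow from (L) for small $\eta$.

The map $f_\eta$ is injective on $A$ and on $B$. By (L), it sends $A\setminus B$ and $B\setminus A$ into small neighbourhoods of the disjoint compact sets $\overline{A\setminus B}\cup\Gamma$ and $\overline{B\setminus A}$. So it is injective on $K$, and hence biholomorphic near $K$.

Finally, suppose $f_{\eta_\nu}(z_\nu)\in H^+$ with $\eta_\nu\to0$ and $z_\nu\in K\setminus M$. By (L), after passing to a subsequence, $z_\nu\to z\in M$ and the images tend to $\Psi(z,1)$. Write $\phi=\phi_{\eta_\nu}(w'_\nu)$. Then (2), (3) and Lemma 6 give
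$$0<\operatorname{Re}(1-\phi)\le C\big(C'|\operatorname{Re}w'_\nu|+(\operatorname{Im}\phi)^2\big)\le C(C'+1)\kappa_{\eta_\nu}\operatorname{Re}(1-\phi).$$
This is impossible for large $\nu$. ∎

## 4. Constructing the collar

**Lemma 8.** *Let $M$ be real-analytic, and let $\gamma$ be a cylinder from $M$ to $H$ with $\gamma_1$ real-analytic. For $j=0,1$ let $h_j$ be holomorphic near $M_j=\gamma_j(M)$, with $h_j|_{M_j}=0$ and*
$$\operatorname{Re}dh_j(\partial_t\gamma)>0\quad\text{at }t=j.\tag{4}$$
*Assume that $\operatorname{Re}h_0\le0$ on $K$ near $M$, and that $H$ is tangent to $\{\operatorname{Re}h_1=0\}$ along $M_1$. Put $Y=\{h_0=0\}$ and $Y_1=\{h_1=0\}$.*

*Then for each neighbourhood $V$ of $\gamma(M\times I)$ there is a biholomorphic map $\Psi$, from a neighbourhood of $M\times I$ in $Y\times\mathbb C$ into $V$, such that $\Psi|_{M\times I}$ is a cylinder from $M$ to $H$ and*
$$\Psi(y,0)=y,\qquad\Psi(\cdot,1)|_M=\gamma_1,\qquad h_j\circ\Psi=w-j+O(|w-j|^3).\tag{5}$$
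*If $M$ is a point, $\Psi(\cdot,1)$ can be any prescribed germ of a biholomorphism $(Y,M)\to(Y_1,M_1)$.*

*Proof.* Among maps with end values $\gamma_0,\gamma_1$, being a cylinder that satisfies (4) is a $C^1$-open condition. Embed a Stein neighbourhood of $\gamma(M\times I)$ in $V\cap X_{\rm reg}$ into $\mathbb C^N$, and let $\pi$ be a holomorphic retraction onto it.

**Step 1: we may assume $dh_j(\partial_t\gamma)=1$ at $t=j$.** We treat $j=0$; the other end is the same. Choose a vector field $v$ along $M$ with $dh_0(v)=1$. Choose smooth functions $e_\delta$ on $I$, supported in $[0,\delta]$, with $e_\delta(t)=t$ near $0$ and $-\delta\le e_\delta'\le1$. Put
$$\gamma^\delta=\pi\big(\gamma+e_\delta(t)\,(v-\partial_t\gamma|_{t=0})\big).$$
As $\delta\to0$, this map and its $M$-derivatives converge uniformly to those of $\gamma$. For $t\le\delta$, the vector $\partial_t\gamma^\delta$ lies within $o(1)$ of the segment from $\partial_t\gamma|_{t=0}$ to $v$. Hence $\operatorname{Re}dh_0(\partial_t\gamma^\delta)\ge c>0$ on a fixed neighbourhood of $t=0$. Since $dh_0$ annihilates $TM\oplus iTM$, the map $\gamma^\delta$ is a totally real immersion, and it misses $K$ for $t>0$.

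Suppose it had double points $(x,t)\ne(x',t')$ for arbitrarily small $\delta$. Along a subsequence, both would tend to one point of $M\times\{0\}$. Applying $\operatorname{Re}h_0$ gives $|t-t'|=o(\operatorname{dist}(x,x'))$. Then the two images are at distance at least $c\operatorname{dist}(x,x')-C|t-t'|>0$, a contradiction. So we may replace $\gamma$ by $\gamma^\delta$.

**Step 2: a formal differential.** By total reality and a partition of unity, there is a complex-linear form $\theta$ along $\gamma$ with $\theta\circ d\gamma=dt$ and $\theta=dh_j$ at $t=j$. Write $\ker\theta=\mathbb C\,d\gamma(TM)\oplus N$, and identify $N$ with the pull-back of $N|_{t=0}$. Together with the complexification of $d\gamma$, this gives a complex bundle isomorphism
$$\Lambda:T(Y\times\mathbb C)|_{M\times I}\to\gamma^*TX$$
extending $d\gamma$. It is the identity on $TY$ at $t=0$, and it maps $TY$ onto $TY_1$ at $t=1$. If $M$ is a point, we can prescribe $\Lambda|_{TY}$ at $t=1$, since $GL_{n-1}(\mathbb C)$ is connected.

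**Step 3: the ends.** By (J1) and a retraction onto $Y_1$, there is a holomorphic map $G:Y\to Y_1$ near $M$ with $G|_M=\gamma_1$ and $dG$ close to $\Lambda|_{TY}$ at $t=1$. In the point case, take the prescribed germ.

Approximate $\partial_t\gamma$ on $M_j$ by a holomorphic vector field $\xi_j$, normalized so that $dh_j(\xi_j)=1$. Put
$$\Psi_0(y,w)=\exp(w\xi_0)(y),\qquad\Psi_1(y,w)=\exp((w-1)\xi_1)(G(y)).$$
Then $h_j\circ\Psi_j=w-j$. The jet of $\Psi_j$ along $M\times\{j\}$ is as close to $(\gamma,\Lambda)$ as we wish.

**Step 4: interpolation.** By (J1), choose a holomorphic $\mathbb C^N$-valued map $\Phi$ whose jet along $M\times I$ is close to $(\gamma,\Lambda)$. Expand
$$\Psi_j-\Phi=\sum_{k=0}^2b_{jk}(y)(w-j)^k+O(|w-j|^3).$$
On $M$, the quantities $b_{j0}$, $db_{j0}$ and $b_{j1}$ are as small as we wish.

Choose polynomials $e_{jk}(w)=(w-j)^k+O(|w-j|^3)$ that vanish to third order at the other endpoint of $I$, as follows.

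- The $e_{j0}$ are fixed in advance.
- After $\Phi$ is chosen, take $e_{j1}$ very small on $I$, with $|e_{j1}'|\le2$ on $I$.
- After $\Phi$ is chosen, take $e_{j2}$ very small in $C^1(I)$.

The last two exist by Weierstrass approximation, with interpolation at the endpoints, of $e_\delta$, $e_\delta^2$ and their reflections.

The jet of $\sum b_{jk}e_{jk}$ along $M\times I$ is then small. So $\Psi=\pi\circ(\Phi+\sum b_{jk}e_{jk})$ has jet close to $(\gamma,\Lambda)$, and $\Psi=\Psi_j+O(|w-j|^3)$. Thus (5) holds, $\Psi|_{M\times I}$ is a cylinder, and $d\Psi$ is invertible along $M\times I$. Hence $\Psi$ is biholomorphic near $M\times I$. ∎

## 5. Proofs of Theorems 1 and 2

In both proofs we apply Proposition 7 to $H^+=H\cup(\overline{U_1}\setminus\Omega)$, where $U_1$ is a small neighbourhood of $\gamma_1(M)$, chosen after $\Psi$. Its conclusion then gives (c). So it suffices to verify (1) and (2). We use the identity
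$$\tilde h=\frac h{1-2h}\quad\Longrightarrow\quad\operatorname{Re}\tilde h=\frac{\operatorname{Re}h}{|1-2h|^2}-2|\tilde h|^2.\tag{6}$$

*Proof of Theorem 1.* Take $h$ from Lemma 5 and put $h_0=\tilde h$. By (J1), choose a holomorphic $h_1$, vanishing on $\gamma_1(M)$, such that $\operatorname{Re}dh_1$ is an outward conormal of $\Omega$ along $\gamma_1(M)$. Apply Lemma 8, and put $\ell(y)=\operatorname{dist}(y,M)$.

By (5) and (6), we have $\operatorname{Re}w\le-c\operatorname{dist}(\cdot,M)^2-|w|^2$ on $K$ near $M$. This gives (1).

Near $M\times\{1\}$ we can write
$$\Omega=\{\operatorname{Re}(1-w)>\psi(y,\operatorname{Im}w)\},\tag{7}$$
where $\psi$ is $C^2$ and $\psi=d\psi=0$ on $M\times\{0\}$. Taylor's formula gives (2). ∎

**Lemma 9.** *Let $h$ be holomorphic near $\zeta$, with $h(\zeta)=0$, $dh(\zeta)\ne0$ and $\operatorname{Re}h<0$ on $K\setminus\{\zeta\}$ near $\zeta$. Then any arc from $\zeta$ to $q\in H$ can be replaced, within any neighbourhood of it, by an arc with $\operatorname{Re}dh(\gamma'(0))>0$ that arrives at $q$ transversally and from the same side.*

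*Proof.* Take coordinates centred at $\zeta$ with $z_n=h$, and a small ball $B$ about $\zeta$. Choose a small $\tau>0$ with $\operatorname{Re}h<-\tau$ on $K\cap\partial B$. Put $P=B\cap\{\operatorname{Re}h>-\tau\}$. We claim that $P\setminus K$ is connected.

The points of $P$ near $\partial B$ lie in one component. Any other component $O$ has $\partial O\subset K\cup\{\operatorname{Re}h=-\tau\}$. Take a Stein neighbourhood $U$ of $K$ that omits a point of $O$. For small $\delta>0$, the function $u=\operatorname{Re}h+\delta|z|^2$ attains its maximum over $\overline O\setminus U$ at a point $p\in O$. Near $p$, the set $U$ then contains $\{u>u(p)\}$, which is the exterior of a ball, but $p\notin U$. Since $n\ge2$, this contradicts the pseudoconvexity of $U$.

Now start along the positive $\operatorname{Re}z_n$-axis, join the old arc inside $P\setminus K$, and finish transversally inside $\Omega$. General position makes the new arc embedded. ∎

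*Proof of Theorem 2.* Necessity follows from (c). For sufficiency, put $h_1=\tilde k$ and $h_0=h_1\circ g$. By (6), we have $\operatorname{Re}h_1<-2|h_1|^2$ on $\Omega$ near $q$, and $\operatorname{Re}h_0<-2|h_0|^2$ on $K\setminus\{\zeta\}$ near $\zeta$. In particular $H$ is tangent to $\{\operatorname{Re}h_1=0\}$ at $q$.

Apply Lemma 9, and then Lemma 8 with $\Psi(\cdot,1)=g|_Y$. By (5), the first inequality in (1) holds, and $\Omega$ has the form (7) with $\psi\ge0$.

A nonnegative $C^2$ function satisfies Glaeser's inequality $|d\psi|^2\le C\psi$ locally. So $\sqrt\psi$ is Lipschitz. Put $\ell(y)=\sqrt{\psi(y,0)}$. Then $\psi(y,\operatorname{Im}w)\le2\ell(y)^2+C(\operatorname{Im}w)^2$, which gives (2).

In our coordinates, $g(y,w)=(y^*,1+w^*)$ with $y^*=y+O(|w|)$ and $w^*=w+O(|w|^3)$. For $(y,w)\in K\setminus\{\zeta\}$ near $\zeta$, this point lies in $\Omega$. Using $|w|^2<|\operatorname{Re}w|$, we get
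$$\ell(y)\le\sqrt{\psi(y^*,\operatorname{Im}w^*)}+C|w|\le|\operatorname{Re}w^*|^{1/2}+C|w|\le C'|\operatorname{Re}w|^{1/2}.$$
This completes (1). ∎

## 6. Proof of Theorem 3

Write $A^\infty(D)=\mathcal O(D)\cap C^\infty(\overline D)$. We use Kohn's theorem [K]: on a smooth bounded pseudoconvex domain, a $\bar\partial$-closed $(0,1)$-form that is smooth on $\overline D$ equals $\bar\partial v$ for some $v\in C^\infty(\overline D)$.

**Lemma 10.** *Let $D\Subset\mathbb C^n$ be smooth and strongly pseudoconvex. Let $\iota:M\to\partial D$ be a smooth complex-tangential embedding of a real-analytic manifold. Then there are maps $G\in A^\infty(D)^n$, arbitrarily $C^\infty$-close to the identity, such that $G\circ\iota$ is real-analytic with analytically complex-tangential image in $G(\partial D)$.*

*Proof.* Identify $M$ with $\iota(M)$. We first show, by the method of [HS], that every smooth jet along $M$ comes from $A^\infty(D)$.

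Take the almost holomorphic function $h$ of Lemma 5. Patch it with the constant $-1$, so that $\operatorname{Re}h\le-c\operatorname{dist}(\cdot,M)^2$ on all of $\overline D$. The form $\bar\partial(1/h)$ extends smoothly to $\overline D$. Solve $\bar\partial v=\bar\partial(1/h)$, adding a constant so that $\operatorname{Re}v>0$. Then $P=h/(1-vh)$ belongs to $A^\infty(D)$, vanishes on $M$, and satisfies $|P|\ge c'\operatorname{dist}(\cdot,M)^2$.

Given a jet, take $u$ from (J2) and solve $\bar\partial v_1=\bar\partial u/P^2$. Then $u-P^2v_1\in A^\infty(D)$ has the given jet. By the open mapping theorem for Fréchet spaces, small jets come from small functions.

Now let $\theta=\partial\rho$ along $M$, where $\rho$ defines $D$, and let $\nu$ be the unit normal. Approximate $\iota$ by a real-analytic embedding $\iota':M\to\mathbb C^n$. Approximate $\theta$ by a real-analytic field $\theta'$ of complex-linear forms annihilating $d\iota'(TM)$.

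Let $L_0$ be the field of complex-linear maps that equals $d\iota'$ on $TM$ and the identity on $(TM\oplus iTM)^\perp$. Put
$$L=L_0+\frac{\nu\otimes(\theta-\theta'L_0)}{\theta'(\nu)}.$$
Then $L=d\iota'$ on $TM$, and $\theta'L=\theta$. The jet $(\iota',L)$ is close to that of the identity, so it is the jet of a map $G\in A^\infty(D)^n$ close to the identity. The form $\operatorname{Re}\theta'$ is conormal to $G(\partial D)$ along $G(M)$. ∎

**Lemma 11.** *Under (i) or (ii), there is a cylinder from $M\subset\overline D$ to $\partial\mathbb B$, transverse to $\partial D$ and $\partial\mathbb B$, whose end is complex-tangential in $\partial\mathbb B$.*

*Proof.* We may assume $\mathbb B=\{|z|<R\}$. Put $W=\overline{\mathbb B}\setminus D$.

**Case (i).** We use the Liouville flow of a psh function, as in [CE]. By [S, Theorem 1.3.8], there is a smooth psh function $p\ge0$ on $\mathbb C^n$ that vanishes exactly on $\overline D$ and is strictly psh outside $\overline D$. Add to $p$ a small multiple of a strictly psh defining function of $D$, cut off away from $\partial D$. Then take the regularized maximum with $C(|z|^2-R_1^2)$, where $R_1$ is slightly less than $R$ and $C$ is large.

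After a small perturbation we obtain a strictly psh Morse function $u:W\to[0,b]$ with regular level sets $u^{-1}(0)=\partial D$ and $u^{-1}(b)=\partial\mathbb B$.

Put $\lambda=d^cu$, and define $Z$ by $i_Zd\lambda=\lambda$. This is the gradient of $u$ for the Kähler form $d\lambda$. It satisfies $\lambda(Z)=0$ and $\mathcal L_Z\lambda=\lambda$. So $\lambda$ vanishes on the manifold swept out by the trajectories through a complex-tangential submanifold of $\partial D$. That manifold is therefore isotropic for $d\lambda$, hence totally real, and it meets level sets of $u$ in complex-tangential submanifolds.

The critical points of $u$ have index at most $n$. So the points of $\partial D$ whose trajectories do not reach $\partial\mathbb B$ form a finite union $\mathcal S$ of manifolds of dimension at most $n-1$.

Contact vector fields span $T\partial D$ at each point. Composing finitely many of their flows gives a family $\varphi_\sigma$, $\sigma\in\mathbb R^m$, of diffeomorphisms of $\partial D$ that preserve the complex tangent bundle, with $\varphi_0=\mathrm{id}$ and $\sigma\mapsto\varphi_\sigma(x)$ submersive near $0$. Since $\dim M+(n-1)<2n-1$, Sard's theorem gives arbitrarily small $\sigma$ with $\varphi_\sigma(M)\cap\mathcal S=\emptyset$.

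Let $\Theta_t$ be the flow of $Z/du(Z)$. Fix $t_0\in(0,1)$ with $bt_0$ below all critical values. Fix a smooth $\chi$ with $\chi(0)=0$ and $\chi=1$ on $[t_0,1]$. Put
$$\gamma(x,t)=\Theta_{bt}\big(\varphi_{\chi(t)\sigma}(x)\big).$$
Since $u\circ\gamma=bt$, this is an embedding transverse to both boundaries. For $t\ge t_0$ it is swept out by trajectories as above, so it is totally real with complex-tangential end. For $t\le t_0$ it is $C^1$-close to the totally real map given by $\sigma=0$.

**Case (ii).** We use two $h$-principles of Gromov ([G]; see also [EM, Chapters 16 and 19] and [CE, Chapter 7]).

- **(G1)** Let $(S,\xi)$ be a contact manifold. A map $g:M\to S$, together with a monomorphism $TM\to g^*\xi$ with isotropic image, is homotopic through such pairs to an isotropic immersion and its differential.
- **(G2)** Let a smooth map from a compact manifold to $\mathbb C^n$ be covered by a totally real monomorphism that equals its differential near the boundary. Then it is a uniform limit of totally real immersions that agree with it near the boundary.

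Let $\nu$ be the outward unit normal of $D$ along $M$. The space $T_xM$ is totally real and lies in the Hermitian complement $\nu(x)^\perp$, which is the contact plane of $\partial\mathbb B$ at $R\nu(x)$. Polar decomposition of $TM\otimes\mathbb C\to\nu^\perp$ deforms this inclusion to an isotropic one.

By (G1) we obtain a complex-tangential immersion $g:M\to\partial\mathbb B$. By general position we may take it to be an embedding. We also obtain a homotopy of unit vector fields $\nu_t$ and totally real monomorphisms $F_t:TM\to\nu_t^\perp$, running from $(\nu,\text{inclusion})$ to $(g/R,dg)$. Sending $\partial_t$ to $\nu_t$ extends $F_t$ to a totally real monomorphism $F:T(M\times I)\to\mathbb C^n$.

Morse theory for a strictly psh defining function of $D$ shows that $\overline{\mathbb B}$ arises from $W$ by attaching cells of dimension at least $n$. So $W$ is $(n-2)$-connected. Since $\dim M\le n-2$, the inclusion of $M$ is homotopic to $g$ in $W$. Choose the homotopy to follow the normals near $t=0,1$ and to lie in the interior of $W$ for $0<t<1$. Adjust $F$ to equal its differential near the ends.

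Now (G2) gives a totally real immersion with the same ends. Since $2(\dim M+1)<2n$, a small perturbation makes it an embedding. ∎

*Proof of Theorem 3.* Take $\gamma$ from Lemma 11, and fix a real-analytic structure on $M$. Apply Lemma 10 to $(D,\gamma_0)$ and to $(\mathbb B,\gamma_1)$, obtaining $G_0$ and $G_1$. Put $K=G_0(\overline D)$, $H=G_1(\partial\mathbb B)$ and $M'=G_0(M)$. The map
$$\gamma+(1-t)(G_0\circ\gamma_0-\gamma_0)+t(G_1\circ\gamma_1-\gamma_1)$$
is $C^1$-close to $\gamma$. After identifying $M$ with $M'$, it is a transverse cylinder from $M'$ to $H$ with real-analytic ends.

Let $\rho_0$ be a strictly psh defining function of $G_0(D)$. Theorem 1 applies with $\rho=\rho_0-\delta\operatorname{dist}(\cdot,M')^2$ for small $\delta>0$, and gives a map $f_1$. The connected set $f_1(K\setminus M')$ misses $H$, so it lies in $G_1(\mathbb B)$. Thus $f_2=G_1^{-1}\circ f_1\circ G_0$ proves the theorem for $E=M$.

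By Chaumat and Chollet [CC], for every compact $E\subset M$ there is $P\in A^\infty(D)$ with $P=1$ on $E$ and $|P|<1$ on $\overline D\setminus E$. With $\mathbb B$ centred at $0$, take $f=(1-\delta+\delta P)f_2$ for small $\delta>0$. ∎

## 7. Sharpness

**Complex tangency of $M$ is necessary in Theorem 1.** Let $K=\overline D$ be strongly pseudoconvex, and suppose that the real-analytic manifold $M\subset\partial D$ is not complex-tangential. Then $M$ contains a real-analytic arc whose complexification has a half-disc inside $D$. By the identity theorem, all maps $f$ satisfying (a) agree on this half-disc. By (b), with $V'$ and $\varepsilon$ shrinking, their common restriction is the identity. This contradicts $\gamma_1(M)\cap K=\emptyset$.

**Automorphisms do not suffice in Theorem 1.** Let $K\subset\mathbb C^2$ be the closed unit ball, $M$ the unit circle in $\mathbb R^2$, and $H=\{|z|=2\}$. Let $\gamma$ parametrize the real annulus between them, with $\gamma_1=2m$. Here $m$ is a Möbius automorphism of the disc, other than a rotation, in the variable $z_1+iz_2$. The complexification of $M$ is the conic $z_1^2+z_2^2=1$, a copy of $\mathbb C^*$ on which $m$ has a pole. So no entire map restricts to $\gamma_1$.

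**Theorem 3 fails without (i) and (ii).** Let $D=\{\sum_j(\log|z_j|)^2<1\}$. The sphere $M=\partial D\cap\mathbb R_+^n$ is complex-tangential of dimension $n-1$. It bounds the disc $\Delta=\overline D\cap\mathbb R_+^n$, which meets the torus $T=\{|z_1|=\dots=|z_n|=1\}$ transversally in one point.

Suppose a smooth embedding $f:\overline D\to\overline{\mathbb B}$ sent $M$ into $\partial\mathbb B$. Cap $f(\Delta)$ by a chain in $\partial\mathbb B$. This gives a cycle in $\mathbb C^n$ with intersection number $\pm1$ with $f(T)$, which is impossible.

## 8. Proof of Theorem 4

Suppose $F$ exists. Put $c(t)=(e^{it},0)$ and $e=c'(0)$. Let $\Sigma\cong S^{2n-2}$ be the unit sphere in $\mathbb R\times\mathbb C^{n-1}$, the real orthogonal complement of $e$. Put $b(v)=(\exp v_1,v')$, so that $b(\Sigma)\subset\partial D$ and $b(0)=c(0)$.

For $v\in\Sigma$, compose $F_{b(v)}$ with a complex affine map to obtain $F_v$ with $F_v(c(0))=0$ and $F_v'(c(0))=\mathrm{Id}$. This preserves continuity in $v$ and the convex hull condition. Write $k_v=F_v\circ c$ and $[x]=x/|x|\in S^{2n-1}$.

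A map from $\Sigma\times[a_0,a_1]$ to $S^{2n-1}$ that is constant on each end has a degree, as a map from the suspension of $\Sigma$. This degree is additive under concatenation. For $0\le t\le2\pi$, consider
$$Q(v,t)=[k_v(t)],\qquad T(v,t)=[k_v'(t)].$$
The map $Q$ extends continuously, with value $e$ at $t=0$ and $-e$ at $t=2\pi$. The map $T$ equals $e$ at both ends.

**Step 1: $\deg Q=\pm1$.** By injectivity,
$$R(v,r,t)=[k_v(t)-F_v(b(rv))]$$
is defined for $(r,t)\in(I\times\mathbb R/2\pi\mathbb Z)\setminus\{(0,0)\}$. At $r=1$, the convex hull condition lets us contract $k_v(t)$ linearly to $0$. So the map $R(\cdot,1,\cdot)$ on $\Sigma\times S^1$ has degree zero.

Near the puncture, write $(r,t)=\varrho(\cos\vartheta,\sin\vartheta)$ with $|\vartheta|\le\pi/2$. As $\varrho\to0$, the map $R$ tends uniformly to
$$(v,\vartheta)\mapsto e\sin\vartheta-v\cos\vartheta,$$
which has degree $\pm1$. The concatenation of $Q$ with this map is homotopic to $R(\cdot,1,\cdot)$. Hence $\deg Q=\pm1$.

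**Step 2: $\deg T=\pm2$.** We use the secant homotopy from Hopf's proof of the Umlaufsatz. The map $[k_v(t)-k_v(s)]$ extends continuously to $\Sigma\times\{0\le s\le t\le2\pi\}$, and it is constant in $v$ at the three corners.

On the diagonal it equals $T$. On the side $s=0$ it equals $Q(v,t)$, and on the side $t=2\pi$ it equals $-Q(v,s)$. The antipodal map of $S^{2n-1}$ has degree one. So $\deg T=2\deg Q=\pm2$.

**Step 3: $(n-1)!$ divides $\deg T$.** We have $T=[A(v,t)\,e]$, where $A(v,t)=\exp(it)F_v'(c(t))\in GL_n(\mathbb C)$. The matrix $A$ is the identity for $t=0$ and $t=2\pi$. So $A$ defines an element of $\pi_{2n-1}(GL_n(\mathbb C))=\pi_{2n-1}(U(n))$ whose image in $\pi_{2n-1}(S^{2n-1})=\mathbb Z$ is $\deg T$.

By Bott [B1], [B2], we have $\pi_{2n-2}(U(n-1))=\mathbb Z/(n-1)!$ and $\pi_{2n-2}(U(n))=0$. The homotopy sequence of $U(n-1)\to U(n)\to S^{2n-1}$ then shows that the image of $\pi_{2n-1}(U(n))$ is $(n-1)!\,\mathbb Z$.

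Thus $(n-1)!$ divides $2$, which contradicts $n\ge4$. ∎
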